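\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Gaussian Structure and Universal Extremes of Eigenvectors\\
in the Rosenzweig--Porter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bulk eigenvectors of the Rosenzweig--Porter model in its non-ergodic
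delocalized phase $1<\gamma<2$. For a GOE, GUE or GSE perturbation we couple an
eigenvector with a vector of independent Gaussians, independent of the
spectrum, so that all $N$ components agree with a Lorentzian profile times these
Gaussians up to a vanishing relative error. We then prove that the inverse
participation sums, the two-branch amplitude-counting spectrum and the Poisson
limits of the largest and smallest components are universal. They hold for
individual eigenvectors under real or complex Wigner perturbations, with no
smoothness or moment-matching assumption on the entries. These laws were
obtained by Fyodorov, Shcherbina and Shcherbina for the GUE under the Kac--Rice
law. We also show that the upper extremes of neighbouring eigenvectors are
asymptotically independent, and we locate a Poisson--Dirichlet freezing
transition for participation sums of logarithmic order.
\end{abstract}

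\noindent\textbf{Keywords.} Rosenzweig--Porter model; eigenvectors;
universality; multifractality; extreme values; logarithmic Sobolev inequality.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).} 60B20, 60G70, 82B44.

\tableofcontents

\section{Introduction}

The Rosenzweig--Porter (RP) ensemble is a diagonal random matrix with a weak
mean-field perturbation,
\[
 A=B+\frac{\tau}{\sqrt N}H,\qquad B=\operatorname{diag}(b_1,\dots,b_N),
 \qquad \tau^2=N^{1-\gamma}.
\]
Here the $b_i$ are independent and $H$ has off-diagonal entries of unit variance.
For $1<\gamma<2$, a bulk eigenvector $u$ lives on about $N^{2-\gamma}$ sites. Its
occupation weights $p_i=|u(i)|^2$ are expected to behave as
$p_i\approx m_i|\xi_i|^2$, where $m_i$ is a Lorentzian function of $b_i$ and the
$\xi_i$ are independent Gaussians. We prove this for all components at once when
$H$ is Gaussian. We then show that its consequences, from the largest weight
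down to the smallest, hold for every Wigner matrix $H$.

\subsection{Background and motivation}

The ensemble goes back to \cite{RP}, and its intermediate phase was identified
in \cite{KKCA}. Bogomolny and Sieber \cite{BS} derived the distribution of one
component from a local Porter--Thomas ansatz. Non-ergodic delocalization was
proved by von Soosten and Warzel \cite{vSW}, and Gaussianity of finitely many
projections by Benigni \cite{Ben}; see also \cite{BY,MY}. Cipolloni, Erd\H os
and Henheik \cite{CEH} proved local laws and thermalization for general
Wigner perturbations.

The closest work is that of Fyodorov, Shcherbina and Shcherbina \cite{FSS}. They
take $H$ from the GUE and sample one eigenvector from the Kac--Rice law at a
fixed energy. A saddle-point analysis, carried out for each observable, gives
the inverse participation sums, a two-branch amplitude spectrum, and marked
Poisson limits for the largest and smallest weights. They leave open the
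orthogonal and symplectic classes, joint laws of nearby eigenvectors, and
participation sums of growing order.

For Wigner matrices without a diagonal deformation, the Gumbel law of the
largest component is due to Bao, Bucht and Schnelli \cite{BBS} at the edge, to
Osman \cite{Osm} at fixed energy, and to Benigni and Lopatto \cite{BL} at fixed
index. These results concern ergodic eigenvectors and their largest components.
The Kac--Rice density of an eigenvector contains an expected power of a
characteristic polynomial. Both \cite{FSS} and \cite{Osm} show by supersymmetric
integrals that this factor is nearly constant.

\subsection{Main results and method}

We obtain the following.
\begin{enumerate}
\item For Gaussian $H$ in any of the three symmetry classes,
$p_i=m_i|\xi_i|^2(1+o(1))$ simultaneously for all $i$, with $\xi$ independent of
the spectrum. The eigenvector may be sampled from the Kac--Rice law or selected
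by any rule that depends on the spectrum.
\item For Wigner $H$, the occupation fields of finitely many consecutive
eigenvectors satisfy a central limit theorem in dimension of order $N$.
\item The limit laws of \cite{FSS}, with their analogues in the other symmetry
classes, hold in both settings. This includes the law of the minimum for
discrete entries, such as random signs.
\item The sums $\sum_ip_i^q$ freeze at $q\sim\log N^{2-\gamma}$, with
Poisson--Dirichlet weights above this threshold.
\end{enumerate}

We never evaluate the determinant factor. Given the spectrum, the logarithmic
gradient of the eigenvector density differs from an explicit one by a
conditional mean of $H$. A rotation identity shows that this mean varies slowly
from site to site, so it is close to its local average, which is small. The
Gaussian logarithmic Sobolev inequality \cite{Gro} turns this into a total
variation estimate.

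For Wigner matrices we apply the Gaussian result to a small Gaussian component
and remove that component by comparison, following \cite{TV,KY,BY}. The test
functions are of the kind used in high-dimensional central limit theorems
\cite{CCK}. Small components need a local limit theorem for the scalar product
of a row with an eigenvector of a minor. As in \cite{RV,NTV}, the obstacle is
arithmetic structure in that eigenvector. We exclude it using the continuous
distribution of the $b_i$.

Section~\ref{s:model} states the results. Sections~\ref{s:exact}
and~\ref{s:entropy} treat Gaussian perturbations, Section~\ref{s:wigner} treats
Wigner perturbations, and Section~\ref{s:limits} proves the limit laws. The
Appendix concerns the self-consistent equation.

\section{Model}\label{s:model}

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$ have real dimension
$\beta=1,2$ or $4$. Put $A=B+\sigma H$ with $\sigma=\tau/\sqrt N$. A self-adjoint
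matrix $H$ over $\mathbb F$ is \emph{Gaussian} if its density is proportional to
$e^{-\beta\Tr H^2/4}$. It is \emph{Wigner} if $\beta\in\{1,2\}$ and the
following hold. Its entries on and above the diagonal are independent and
centred. They have one fixed law on the diagonal and one above it, with all
moments finite. Finally, $\E|H_{12}|^2=1$, and $\E H_{12}^2=0$ when $\beta=2$.
A standard Gaussian vector $\xi\in\mathbb F^N$ has independent real coordinates
of variance $1/\beta$.

Fix a compact interval $I$ and constants $r,C_0>0$. Let $I^{(j)}$ be the
$jr$-neighbourhood of $I$. We use one regularity condition on $B$.
\begin{itemize}
\item[(R)] Every interval $\cJ\subset I^{(4)}$ with $N|\cJ|\ge(N\tau^2)^{2/5}$
contains between $N|\cJ|/C_0$ and $C_0N|\cJ|$ of the $b_i$.
\end{itemize}
Put
\[
 \eps_N=\bigl((N\tau^2)^{-1/10}+\tau\bigr)\log N .
\]
If (R) holds and $\eps_N$ is small, then for $E\in I^{(2)}$ the equation
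$\omega+\sigma^2\sum_i(\omega-b_i)^{-1}=E$ has a unique solution
$\omega=\omega(E)$ with $\eta=\im\omega>0$ (Lemma~\ref{l:profile}). As in
\cite{FSS}, set
\[
 m_i(E)=\frac{\sigma^2}{|b_i-\omega(E)|^2},\qquad \sum_im_i=1,\qquad
 K=\frac{\eta^2}{\sigma^2}\asymp N\tau^2 .
\]
The eigenvalues of $A$ are $\lambda_1\le\dots\le\lambda_N$. The unit
eigenvectors $u_k$ carry independent uniform phases. For Gaussian $H$, the
\emph{Kac--Rice law} at $E$ is the normalized disintegration, at $\lambda=E$, of
the measure $\E\sum_k\delta_{(A,\lambda_k,u_k)}$.

\subsection{Main results}

\begin{theorem}[Gaussian coupling]\label{t:couple}
Let $H$ be Gaussian, $\beta\in\{1,2,4\}$, and let $B$ be deterministic and
satisfy {\rm(R)}. Let $(\lambda,u)$ be sampled from the Kac--Rice law at a point
of $I$, or let $(\lambda,u)=(\lambda_k,u_k)$, where $k$ is any measurable
function of the spectrum. On an extension of the probability space there are a
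standard Gaussian vector $\xi$, independent of the spectrum, and a random
$\omega'\in\mathbb C$ with the following property. Outside an event of
probability $C\eps_N$, if $\lambda\in I$, then
\[
 u(i)=\frac{\sigma\,\xi_i}{|b_i-\omega'|}\quad\text{for all }i,
 \qquad |\omega'-\omega(\lambda)|\le C\sigma\sqrt{\log N}.
\]
In particular,
\begin{equation}\label{mult}
 \max_{i\le N}\left|\frac{p_i}{m_i(\lambda)|\xi_i|^2}-1\right|
 \le C\sqrt{\frac{\log N}{N\tau^2}} .
\end{equation}
The constant $C$ depends only on $r$ and $C_0$.
\end{theorem}

For the remaining theorems, let $\tau^2=N^{1-\gamma}$ with $1<\gamma<2$. Let the
$b_i$ be independent, and independent of $H$, with a density $\rho$ that is
continuous and positive on $I^{(5)}$. Assume that
\[
 \mu_\beta(E)=\int|b-E|^\beta\rho(b)\,db<\infty .
\]
There is an event $\Omega_N$, depending only on $B$ and of probability tending
to one, on which the following hold with deterministic error terms.
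\begin{itemize}
\item Each interval $\cJ$ in (R) contains $(1+o(1))N\int_\cJ\rho$ points, and
$\max_i|b_i|=o(N^{1/\beta})$.
\item $N^{-1}\sum_{b_i\in\cJ}|b_i-E|^\beta\to\int_\cJ|b-E|^\beta\rho(b)\,db$,
uniformly over $E\in I$ and intervals $\cJ\subset\mathbb R$.
\end{itemize}
This follows from Chernoff's bound and the law of large numbers. For Wigner $H$
we impose one more condition on $\Omega_N$, after Lemma~\ref{l:lclt}. All
statements below are quenched and uniform in $B\in\Omega_N$, so they also hold
under the annealed law.

Let $E_k$ be the $k/N$-quantile of the free convolution of
$N^{-1}\sum_i\delta_{b_i}$ with the semicircle law of variance $\tau^2$. For
$\Phi\in C^3([0,\infty)^n)$ and $c>0$, put
\[
 \|\Phi\|_c=\sup_X\sum_{s=1}^3\ \sum_{i_1,\dots,i_s\le n}\
 \sup_{\|Y-X\|_\infty\le N^{-c}}|\partial_{i_1}\cdots\partial_{i_s}\Phi(Y)| .
\]

\begin{theorem}[Universality of the occupation field]\label{t:univ}
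There is $c=c(\gamma)>0$ with the following property. Let $H$ be Wigner, fix
$\ell\ge1$, and let $k$ be a deterministic index with $E_k\in I$. Put
$X_{ai}=|u_{k+a-1}(i)|^2/m_i(E_k)$ for $a\le\ell$ and $i\le N$. If
$|\Phi|\le1$ and $\|\Phi\|_c\le N^c$, then for large $N$
\[
 \bigl|\E\Phi\bigl((X_{ai})\bigr)-\E\Phi\bigl((|\xi_{ai}|^2)\bigr)\bigr|\le N^{-c},
\]
where $\xi_1,\dots,\xi_\ell$ are independent standard Gaussian vectors.
\end{theorem}

The next three theorems hold in both of the following settings, uniformly in
$E\in I$.
\begin{itemize}
\item[(G)] $H$ is Gaussian, $u$ is as in Theorem~\ref{t:couple}, and
$E=\lambda\in I$. If $\lambda$ is random, the limits hold conditionally on the
spectrum, in probability.
\item[(W)] $H$ is Wigner, $u=u_k$ for a deterministic index $k$, and
$E=E_k\in I$.
\end{itemize}
Write $m_i=m_i(E)$ and $I_q=\sum_ip_i^q$.

\begin{theorem}[Participation sums and amplitude spectrum]\label{t:ipr}
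For fixed $q>0$,
\[
 \frac{I_q}{\sum_im_i^q}\longrightarrow
 \Bigl(\frac2\beta\Bigr)^q\frac{\Gamma(q+\beta/2)}{\Gamma(\beta/2)}
 \qquad\text{in probability}.
\]
For $2-\gamma<\alpha_1<\alpha_2<\gamma+2/\beta$,
\[
 \frac{\log\#\{i:N^{-\alpha_2}\le p_i\le N^{-\alpha_1}\}}{\log N}
 \longrightarrow\max_{[\alpha_1,\alpha_2]}f\qquad\text{in probability},
\]
where $f(\alpha)=1-(\gamma-\alpha)/2$ for $\alpha\le\gamma$ and
$f(\alpha)=1-\beta(\alpha-\gamma)/2$ for $\alpha\ge\gamma$.
\end{theorem}

The sums $\sum_im_i^q$ do not involve $H$. Their asymptotics, with a transition
at $q=1/2$, are given in \cite[Theorem 2.1]{FSS}.

Let $\alpha_N\sim\log K$ be the large solution of
$K\alpha_N^{(\beta-3)/2}e^{-\alpha_N}=\sqrt\pi\,\Gamma(\beta/2)$, and put
\[
 Y_i=\tfrac\beta2Kp_i,\qquad v_i=\sqrt{\alpha_N}\,\frac{b_i-\re\omega}{\eta}.
\]

\begin{theorem}[Largest components and freezing]\label{t:max}
The process $\sum_i\delta_{(v_i,Y_i-\alpha_N)}$ converges in distribution,
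vaguely on $[-\infty,\infty]\times(-\infty,\infty]$, to the Poisson process of
intensity $\pi^{-1/2}e^{-v^2}e^{-x}\,dv\,dx$. In particular,
\[
 \p\bigl(\tfrac\beta2Kp_{\max}-\alpha_N\le x\bigr)\longrightarrow e^{-e^{-x}}.
\]
In setting {\rm(W)}, the processes of $u_k,\dots,u_{k+\ell-1}$ converge jointly
to independent copies.

Let $q/\log K\to\theta\in(0,\infty)$. If $\theta\le1$, then
$p_{\max}^q/I_q\to0$ in probability. If $\theta>1$, the ranked weights
$p_i^q/I_q$ converge to the Poisson--Dirichlet law $\mathrm{PD}(1/\theta,0)$.
\end{theorem}

\begin{theorem}[Smallest components]\label{t:min}
Put
\[
 Z_i=\frac{N\mu_\beta(E)}{\Gamma(1+\beta/2)}\Bigl(\frac\beta2N^\gamma p_i\Bigr)^{\beta/2},
 \qquad \nu_E(db)=\frac{|b-E|^\beta\rho(b)}{\mu_\beta(E)}\,db .
\]
Then $\sum_i\delta_{(Z_i,b_i)}$ converges in distribution, vaguely on
$[0,\infty)\times\mathbb R$, to the Poisson process of intensity
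$dx\,\nu_E(db)$. Moreover, $\min_iZ_i$ converges to a mean-one exponential
variable.
\end{theorem}

For the GUE under the Kac--Rice law, these three theorems contain the limit laws
of \cite{FSS}. In the real case the minimum has order $N^{-\gamma-2}$ instead of
$N^{-\gamma-1}$.

\paragraph{Units and notation.}
In Sections~\ref{s:exact}--\ref{s:wigner} and the Appendix, all energies,
including $I$, are divided by $\sigma$. Thus $A=B+H$. We write
\[
 d=\sqrt{N\tau^2},\quad R=r/\sigma,\quad w_i=\sqrt{m_i}=|b_i-\omega|^{-1},\quad
 \Psi(\omega)=\omega+\sum_i(\omega-b_i)^{-1}.
\]
Condition (R) says that intervals $\cJ\subset I^{(4)}$ of length at least
$d^{-1/5}$ contain $\asymp d|\cJ|$ points. Also $\eta\asymp d$, $w_i\le C/d$,
$N/R=d/r$ and $N/R^2=\tau^2/r^2$. We may assume that $\eps_N$ is small.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with
probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if
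$|X|\le N^\delta Y$ w.o.p.\ for every $\delta>0$.

\section{Exact conditional density of an eigenvector}\label{s:exact}

In this section and the next, $H$ is Gaussian and $B$ satisfies (R).

\subsection{Gaussian measure reweighted by determinants}

The estimate \eqref{ratio} below is a reweighted form of the bound for ratios of
quadratic forms used in \cite{APSSS}.

\begin{lemma}\label{l:tilt}
Let $\hat B$ be any self-adjoint matrix and $\hat H$ a Gaussian matrix of the
same size. Let $\lambda_1,\dots,\lambda_\ell$ be real numbers. Let $\tilde\p$ be
the law of $\hat H$ reweighted by
$\prod_a|\det(\hat B+\hat H-\lambda_a)|^\beta$. For every orthogonal projection
$\Pi$ of rank $p$ and every $t>0$,
\[
 \tilde\p\bigl(|\Tr\Pi\hat H|\ge C_\ell\,p^{3/4}+t\sqrt p\bigr)\le2e^{-t^2/4}.
\]
\end{lemma}

\begin{proof}
By invariance, let $\Pi$ project onto the first $p$ coordinates. Let
$G=(\hat B+\hat H-\lambda_1)^{-1}$, and let $G^{(j)}$ be the corresponding
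inverse of the $j$th minor. Let $h$ be the off-diagonal part of the $j$th column
of $\hat B+\hat H$.

Given the minor, the weight is proportional to $\prod_a|q_a|^\beta$, where the
Schur complements $q_a$ are quadratic polynomials in Gaussian variables. In
particular,
\[
 q_1=1/G_{jj}=\hat B_{jj}+\hat H_{jj}-\lambda_1-h^*G^{(j)}h,\qquad
 \|Ge_j\|=(1+\|G^{(j)}h\|^2)^{1/2}/|q_1| .
\]
The first and second chaos components of $q_1$ give
$\|q_1\|_2\ge c(1+\|G^{(j)}\|_{\HS}+\|G^{(j)}\E h\|)$. The Carbery--Wright
inequality \cite{CW} states that $\p(|q|\le\delta\|q\|_2)\le C\sqrt\delta$ for
such polynomials. Hence $\E\prod|q_a|^\beta\ge c\prod\|q_a\|_2^\beta$.
H\"older's inequality and the equivalence of moments of Gaussian polynomials now
yield
\begin{equation}\label{ratio}
 \tilde\E\|Ge_j\|\le C,\qquad \tilde\E T_j\le C,\qquad
 T_j:=|G_{jj}|\,\|G^{(j)}\|_{\HS}.
\end{equation}
By invariance, the first bound holds for every unit vector. Averaging over a
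Gaussian vector in the range of $\Pi$ gives $\tilde\E X\le C\sqrt p$ for
$X=\|G\Pi\|_{\HS}$.

Put $Y=\sum_{j\le p}|G_{jj}|\le\sqrt p\,X$ and $T=\sum_{j\le p}T_j$. The identity
$G_{jj}G=G_{jj}G^{(j)}+Ge_je_j^*G$ gives $|G_{jj}|X\le T_j+\|Ge_j\|^2$. Summing
over $j$, we get $YX\le T+X^2$. Therefore $Y^2\le\sqrt p\,(T+X^2)$ and
$\tilde\E Y\le Cp^{3/4}$. The same bound holds for each $\lambda_a$, uniformly in
$\hat B$.

Let $F(\hat B)$ be the expectation of the weight. We have shown that
$|\partial_s\log F(\hat B+s\Pi)|\le Cp^{3/4}$ for all $s$. A Gaussian shift gives
\[
 \tilde\E e^{\beta s\Tr\Pi\hat H/2}
 =e^{\beta ps^2/4}\frac{F(\hat B+s\Pi)}{F(\hat B)}
 \le e^{\beta ps^2/4+C|s|p^{3/4}},
\]
and Chernoff's bound finishes the proof.
\end{proof}

\subsection{The conditional mean of the perturbation}

Fix $\ell$ distinct indices that are functions of the spectrum. Under the
Kac--Rice law take $\ell=1$. Let $(\lambda,u)$ be the last selected eigenpair,
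and let $\cF$ be generated by the spectrum and the other $\ell-1$ selected
eigenvectors. Let $B'$ be the compression of $B$ to the orthogonal complement of
these $\ell-1$ vectors. Let $\hat B,\hat H,\hat A$ be the compressions to the
complement of all $\ell$ vectors.

Denote the ordered eigenvalues of $\hat B$ by $c_j$. Choose eigenvectors $v_j$ of
$\hat B$ as functions of the selected vectors. By interlacing, $B'$ and $\hat B$
satisfy (R) with $2C_0$ in place of $C_0$.

Put $p=\lceil d^{4/5}\rceil$. Let $\mathcal B$ be the event that one of the
following bounds fails:
\[
 \|H\|\le C_1\sqrt{N\log N},\quad
 \max_{j,l}|v_j^*\hat Hv_l|\le C_1\sqrt{\log N},\quad
 \max_j\Bigl|\sum_{j<l\le j+p}v_l^*\hat Hv_l\Bigr|\le C_1p^{3/4}.
\]

\begin{lemma}\label{l:bad}
If $C_1$ is large, then $\E[(1+\|H\|)^6\mathbf 1_{\mathcal B}]\le N^{-10}$.
\end{lemma}

\begin{proof}
Sum the law of $A$ over all ordered choices of $\ell$ eigenpairs. By Weyl's
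integration formula the resulting measure, of mass at most $N^\ell$, is
proportional to
\[
 \prod_{a<a'}|\lambda_a-\lambda_{a'}|^\beta\prod_a|\det(\hat A-\lambda_a)|^\beta
 \,e^{-\beta\Tr H^2/4}\,d\lambda\,dU\,d\hat A ,
\]
where $U$ is the frame of chosen eigenvectors. Given $(\lambda_a)$ and $U$, the
matrix $\hat H$ has the law $\tilde\p$. The same is true under the Kac--Rice law.
Lemma~\ref{l:tilt}, polarization and a union bound control the last two
conditions in $\mathcal B$, since $p\ge\log^2N$.

It remains to bound $\|H\|$. Under the original law,
$\p(\|H\|>T)\le e^{-cT^2}$ for $T\ge C\sqrt N$. For the Kac--Rice law at $E$,
split $H=H_0+\theta$ with $\theta=\Tr H/N$. The scalar $\theta$ is independent of
$H_0$ and has density $\varphi(\theta)=c\sqrt Ne^{-\beta N\theta^2/4}$. If $\mu_k$
are the eigenvalues of $B+H_0$, the unnormalized Kac--Rice mass of an event is
\[
 \E\sum_k\varphi(E-\mu_k)\,\mathbf 1\{H_0+E-\mu_k\text{ belongs to the event}\}.
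\]
For $\{\|H\|>T\}$ this is at most $CN^{3/2}e^{-cT^2}$. To bound the total mass
from below, choose $j$ with $|b_j-E|\le1$. With probability at least $N^{-CN}$
we have $\|H_0e_j\|\le1$, and then some $\mu_k$ lies within distance $2$ of $E$.
Thus the total mass is at least $N^{-CN}$. The normalized tail is therefore at
most $e^{-cT^2}$ for $T\ge C\sqrt{N\log N}$.
\end{proof}

Put $\Theta=\E[(1+\|H\|)^2\mathbf 1_{\mathcal B}\mid\cF,u]$, so that
$\E(\Theta+\Theta^3)\le2N^{-10}$.

\begin{lemma}\label{l:ward}
There is a real function $\phi$, depending on $(\cF,u)$, such that
$\E[\hat H\mid\cF,u]=\phi(\hat B)$. It satisfies
\[
 |\phi(c_j)|\le C\sqrt{\log N}+\Theta\quad\text{for all }j,\qquad
 |\phi(c_j)|\le C(\eps_N+\Theta)\quad\text{if }c_j\in I^{(2)}.
\]
\end{lemma}

\begin{proof}
Given $(\cF,u)$, the matrix $\hat A$ has density proportional to
$e^{\beta\Tr\hat B\hat A/2}$ with respect to the invariant measure on its
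conjugacy class. We use this conditional law and the basis $(v_j)$. Sign changes
of the basis vectors show that $\E\hat H$ is diagonal. Call its entries $\phi_j$.

A real rotation in the $(j,l)$ plane changes $\re\hat A_{jl}$ at rate
$\hat A_{ll}-\hat A_{jj}$. It changes the exponent at rate
$\beta(c_j-c_l)\re\hat A_{jl}$. Integration by parts gives
\begin{equation}\label{ward}
 \phi_j-\phi_l=(c_j-c_l)\bigl(\beta\,\E(\re\hat H_{jl})^2-1\bigr).
\end{equation}
Thus $\phi_j$ is a function of $c_j$. The first bound follows from the definition
of $\mathcal B$.

If $c_j\in I^{(2)}$, it belongs to a block of $p$ consecutive eigenvalues of
width $O(d^{-1/5})$. By \eqref{ward}, $\phi$ varies by at most
$Cd^{-1/5}(\log N+\Theta)$ on this block. Its average over the block has modulus
at most $C_1p^{-1/4}+\Theta$. This proves the second bound.
\end{proof}

\subsection{Final representation}

Put $\bar b=u^*B'u$ and $y=B'u-\bar bu$. The vector $y$ is a projection of $-Hu$,
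so $\|y\|^2\le C_1^2N\log N+\Theta$. Let $\mathcal N$ be an independent
$N(0,1/(2\beta))$ variable and define
\begin{equation}\label{centre}
 x=\tfrac12(\lambda+\bar b)+\mathcal N=\lambda-\tfrac12u^*Hu+\mathcal N .
\end{equation}
This is a probabilistic form of the Hubbard--Stratonovich variable used in
\cite{FSS}.

\begin{proposition}\label{p:score}
Given $(\cF,x)$, the density of $u$ on the unit sphere is
\[
 D(u)\,e^{-\beta\|(B'-x)u\|^2/2},\qquad\text{where}\quad
 \nabla\log D=-\beta\,\phi(\hat B)y .
\]
The function $D$ is smooth and positive. It depends only on the moduli of the
coordinates of $u$ in an eigenbasis of $B'$.
\end{proposition}

\begin{proof}
Given $\cF$, the remaining eigenvectors have density proportional to
$e^{\beta\Tr B'A'/2}$ with respect to Haar measure, where $A'$ is the
corresponding compression of $A$. This gives smoothness, positivity and
invariance under coordinate phases.

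For $w\perp u$, rotate these eigenvectors with the generator $wu^*-uw^*$. The
exponent changes at rate $\beta\re w^*(\lambda-\hat A)y$. Hence the logarithmic
gradient of the density of $u$ given $\cF$ is
$\beta(\lambda-\hat B-\phi(\hat B))y$. Since $\nabla\bar b=2y$, conditioning on
$x$ adds $\beta(2x-\lambda-\bar b)y$. Finally, the gradient of
$-\beta\|(B'-x)u\|^2/2$ on the sphere is $\beta(2x-\bar b-\hat B)y$. Subtracting
proves the claim.
\end{proof}

\section{Entropy analysis}\label{s:entropy}

\subsection{Proof of Theorem \ref{t:couple}}

The theorem is the case $\ell=1$ of the next proposition. The bound \eqref{mult}
follows from it because $|b_i-\omega|\ge cd$.

\begin{proposition}\label{p:couple}
There are a vector $\xi$, standard Gaussian in the domain of $B'$ conditionally
on $\cF$, and a random $\omega'$ with the following property. Outside an event of
probability $C\eps_N$, if $\lambda\in I$, then
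\[
 u=|B'-\omega'|^{-1}\xi,\qquad |\omega'-\omega(\lambda)|\le C\sqrt{\log N}.
\]
\end{proposition}

\begin{proof}
By \eqref{centre} and Lemma~\ref{l:bad}, $\lambda\in I$ implies $x\in I^{(1)}$,
except with probability $N^{-5}$. Condition on $(\cF,x)$ with $x\in I^{(1)}$, and
work in an eigenbasis of $B'$. Let $a_i$ be the eigenvalues of $B'-x$, and let
$\eta_x\asymp d$ solve $\sum_i(a_i^2+\eta_x^2)^{-1}=1$.

\emph{Step 1: Gaussian coordinates.} For $\zeta>0$, put
\[
 \Sigma_\zeta=((B'-x)^2+\zeta)^{-1},\qquad J=u^*\Sigma_\zeta u,\qquad
 \xi=\Sigma_\zeta^{-1/2}u .
\]
The map $(u,\zeta)\mapsto\xi$ is a diffeomorphism onto an open set, because
$\zeta$ is recovered from $\sum|\xi_i|^2/(a_i^2+\zeta)=1$. The two terms in
$d\xi=\Sigma_\zeta^{-1/2}du+\frac12\Sigma_\zeta^{1/2}u\,d\zeta$ are orthogonal,
so
\begin{equation}\label{metric}
 |d\xi|^2=du^*\Sigma_\zeta^{-1}du+\tfrac14J\,d\zeta^2 .
\end{equation}
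The Jacobian is $\frac12J\prod_i(a_i^2+\zeta)^{\beta/2}$. In these coordinates
the standard Gaussian measure $\mathsf g$ is proportional to
\[
 J\,e^{-\beta\|(B'-x)u\|^2/2}\,\mathsf k(\zeta)\,du\,d\zeta,\qquad
 \mathsf k(\zeta)=e^{-\beta\zeta/2}\prod_i(a_i^2+\zeta)^{\beta/2}.
\]
The function $\mathsf k$ increases up to $\eta_x^2$ and then decreases.

Fix a smooth $\chi\ge0$, supported in $[1/2,2]$ and equal to one on $[2/3,3/2]$.
Sample $\zeta$ independently of $u$, with density proportional to
$\chi(\zeta/\eta_x^2)^2\mathsf k(\zeta)$. Unimodality gives
$\E(\chi'/\chi)^2\le C$. By Proposition~\ref{p:score}, the density of $\xi$ with
respect to $\mathsf g$ is proportional to $D\chi^2/J$. This density is bounded,
so its relative entropy $\Ent$ is finite. The logarithmic Sobolev inequality
\cite{Gro} gives
\begin{equation}\label{lsi}
 \Ent\le\frac1{2\beta}\,\E\bigl|\nabla_\xi\log(D\chi^2/J)\bigr|^2 .
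\end{equation}

\emph{Step 2: the gradient.} From \eqref{metric},
\[
 |\nabla_\xi\zeta|^2=\frac4J,\qquad
 |\nabla_\xi\log J|^2\le\frac{4u^*\Sigma_\zeta^3u}{J^2}+\frac4{\zeta^2J}
 \le\frac8{\zeta^2J}.
\]
Up to a bounded factor, $J$ does not depend on $\zeta$. Thus $\chi$ and $J$
contribute at most $Cd^{-4}\E J^{-1}$ to \eqref{lsi}.

To bound the gradient of $D$, use phase invariance to take $u$ real. Then
$\phi(\hat B)y$ is real, and only real variations $du\perp u$ matter. For these,
$du^*\Sigma_\zeta^{-1}du\ge du^*((\hat B-x)^2+\zeta)\,du$. Hence
\begin{equation}\label{gradD}
 |\nabla_\xi\log D|^2\le\beta^2\sum_j\frac{\phi(c_j)^2|v_j^*y|^2}{(c_j-x)^2+\zeta}.
\end{equation}
Put $\omega'=x+\ii\sqrt\zeta$ and $g=u^*(B'-\omega')^{-1}u$, so that
$\im g=\sqrt\zeta J$. Schur's formula reads
$1/g=\bar b-\omega'-y^*(\hat B-\omega')^{-1}y$. Its imaginary part gives
\[
 \sum_j\frac{|v_j^*y|^2}{(c_j-x)^2+\zeta}\le\frac1{\sqrt\zeta\,|g|}\le\frac1{\zeta J}.
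\]
Use this and Lemma~\ref{l:ward} for $c_j\in I^{(2)}$. For the other $j$ we have
$|c_j-x|\ge R$, and $N\log^2N/R^2\le C\eps_N^2$. Altogether, since
$d^{-1}\le\eps_N$,
\begin{equation}\label{ent}
 \Ent\le C\eps_N^2d^{-2}\,\E J^{-1}+C\eps_N^2+CN^2\,\E(\Theta+\Theta^3).
\end{equation}

\emph{Step 3: closing the estimate.} By Lemma~\ref{l:profile}, choose $C_2$ with
$\sum_{|a_i|>C_2d}a_i^{-2}\le1/8$. Let $\varrho(\xi)$ be the smallest
$t\ge C_2d$ such that $\sum_{|a_i|>t}|\xi_i|^2/a_i^2\le1/2$. At least half of the
mass of $u$ lies on $\{|a_i|\le\varrho\}$, so $J^{-1}\le2(\varrho^2+\zeta)$.

Chernoff's bound with parameter $t^2/4$ gives
$\mathsf g(\varrho>t)\le e^{-t^2/16}$ for $t\ge C_2d$. The entropy inequality
therefore gives $\E\varrho^2\le32\Ent+Cd^2$. Insert this in \eqref{ent} and
absorb $\Ent$ on the left. After averaging over $(\cF,x)$, the mean of $\Ent$ is
at most $C\eps_N^2$. By Pinsker's inequality and maximal coupling, $\xi$ agrees,
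except with probability $C\eps_N$, with a vector that is standard Gaussian given
$(\cF,x)$.

\emph{Step 4: locating $\omega'$.} Since $u=|B'-\omega'|^{-1}\xi$,
\[
 \omega'+\xi^*(\omega'-B')^{-1}\xi=\omega'+\overline{\omega'}-\bar b=\lambda+2\mathcal N .
\]
Here the quadratic form means $\sum_i|\xi_i|^2/(\omega'-x-a_i)$. Its coefficients
have bounded $\ell^2$ norm and are $O(1/d)$. By Bernstein's inequality and a net
in $\zeta$, it equals $\Tr(\omega'-B')^{-1}+O(\sqrt{\log N})$, except with
probability $N^{-2}$. By interlacing, replacing $B'$ by $B$ costs $O(\ell/d)$.
Thus $|\Psi(\omega')-\lambda|\le C\sqrt{\log N}$, and Lemma~\ref{l:profile}(c)
concludes the proof.
\end{proof}

\subsection{Several eigenvectors}

Here $\beta\in\{1,2\}$ and $\eps_N\le N^{-c}$ for some $c>0$. Denote the selected
eigenvectors by $u^1,\dots,u^\ell$. Let $\cF_a$ be generated by the spectrum and
$u^1,\dots,u^a$. Fix $E\in I$ and any deterministic orthonormal basis $(e_i)$.
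Put $M=(B-\omega(E))^{-1}$, $\Sigma=M^*M$ and $s_i=\|Me_i\|$.

\begin{proposition}\label{p:several}
Fix $\delta>0$. There are vectors $g_a$, centred Gaussian with covariance
$\Gamma_a$ conditionally on $\cF_{a-1}$, with the following property. Outside an
event of probability $C\eps_N$, if all selected eigenvalues lie in
$I\cap[E-1,E+1]$, then for all $a,i,j$
\[
 |e_i^*(u^a-g_a)|\le N^\delta s_i/d,\qquad
 |e_i^*(\Gamma_a-\Sigma)e_j|\le N^\delta s_is_j/d^2 .
\]
For $\beta=2$ the vectors $g_a$ are circularly symmetric.
\end{proposition}

\begin{proof}
We work on the coupling events of Proposition~\ref{p:couple}. We prove by
induction that $U=(u^1,\dots,u^{a-1})$ also satisfies
\begin{equation}\label{ind}
 U^*\Sigma U=(\Tr\Sigma^2)\,\mathrm{Id}+O_\prec(d^{-3}),\qquad
 \|U^*Me_i\|+\|U^*M^*e_i\|\prec s_i/d .
\end{equation}
Write $u^a=|B'-\omega'|^{-1}\xi$, and set $g_a=|B'-\omega|^{-1}\xi$ with
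$\omega=\omega(E)$. Extending operators by zero on the range of $U$, we have
\[
 \Gamma_a=\eta^{-1}\im(B'-\omega)^{-1},\qquad
 (B'-\omega)^{-1}=M-MU(U^*MU)^{-1}U^*M .
\]
Since $\Tr\Sigma^2\asymp d^{-2}$, \eqref{ind} gives $\im U^*MU\ge c/d$. Hence
$\|(U^*MU)^{-1}\|\le Cd$. The second part of \eqref{ind} now gives the stated
bound on $\Gamma_a-\Sigma$. The same formula shows that $\Gamma_a\le C\Sigma$
and that $\Gamma_a-\Sigma$ has rank at most $2\ell$.

For all real $b$, the ratio $|b-\omega|/|b-\omega'|$ is $1+O(\sqrt{\log N}/d)$.
Gaussian tails and a net in $\omega'$ therefore give, for every
$\cF_{a-1}$-measurable vector $v$,
\[
 |v^*g_a|\prec\|Mv\|,\qquad |v^*(u^a-g_a)|\prec\|Mv\|/d,\qquad
 \|u^a-g_a\|\prec1/d .
\]
The choice $v=e_i$ proves the bound on $u^a-g_a$. The choices
$v=Me_i$ and $v=M^*e_i$ extend the second part of \eqref{ind} to $u^a$. The choice
$v=\Sigma u^{a'}$, $a'<a$, bounds the new off-diagonal entries in the first part.
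For the new diagonal entry, concentration of Gaussian quadratic forms gives
\[
 g_a^*\Sigma g_a=\Tr\Gamma_a\Sigma+O_\prec(d^{-3})=\Tr\Sigma^2+O_\prec(d^{-3}).
\]
Replacing $g_a$ by $u^a$ costs another $O_\prec(d^{-3})$.
\end{proof}

\section{Wigner perturbations}\label{s:wigner}

Now $H$ is Wigner and $d=N^{1-\gamma/2}$. Fix $\kappa>0$, sufficiently small in
terms of $\gamma-1$ and $2-\gamma$. In exponents $N^{C\kappa}$, the constant $C$
is absolute. For $E\in I$, put
\[
 \cW_j=\{\lambda:|\lambda-E|\le jN^\kappa/d\},\qquad g=N^{-10\kappa}/d .
\]
We write $A^{(S)}$ for the minor with the sites in $S$ removed.

\subsection{The local law}

We use the single-resolvent local law of \cite[Section 2.1]{CEH}. In our units it
reads as follows. Let $\|B\|$ be polynomially bounded, let $G(z)=(A-z)^{-1}$, and
let $M(z)=(B-\omega(z))^{-1}$, where $\Psi(\omega(z))=z$ and $\im\omega(z)>0$.
For every fixed $\delta>0$,
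\begin{equation}\label{CEH}
 |\Tr(G-M)|\prec\frac1{\im z},\qquad
 |G_{ij}-M_{ij}|\prec\Bigl(\frac{\im M_{ii}\,\im M_{jj}}{\im z\,\im\Tr M}\Bigr)^{1/2},
\end{equation}
uniformly for polynomially bounded $z$ with $\im z>0$ and
$\im z\,\im\Tr M\ge N^\delta$. The bounds depend on the law of $H$ only through
its moments.

By Lemma~\ref{l:profile}(c), $|\omega(E+\ii y)-\omega(E)|\le Cy$. Thus for
$E\in I^{(2)}$ and $N^\delta/d\le y\le1$,
\begin{equation}\label{LL}
 \bigl|G_{ij}(E+\ii y)-\delta_{ij}(b_i-\omega(E))^{-1}\bigr|\prec\sqrt{d/y}\;w_iw_j .
\end{equation}
This has the usual consequences.
\begin{itemize}
\item[(L1)] W.o.p., every interval $\cJ\subset I^{(1)}$ of length at least
$N^\delta/d$ contains $\asymp d|\cJ|$ eigenvalues. Eigenvectors with eigenvalue
within distance $1$ of $E\in I$ satisfy $|u(i)|\prec w_i$.
\item[(L2)] For $|x-E|\le1$, $0<t\le1$ and $s=1,2$, dyadic summation gives
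$\sum_{|\lambda_l-x|\ge t}|\lambda_l-x|^{-s}\prec(d+1/t)^s$.
\item[(L3)] If $E_k\in I$, then $|\lambda_{k+j}-E_k|\prec1/d$ for bounded $j$.
\end{itemize}
For (L3), the number of eigenvalues above $E$ minus the number below equals
$\frac2\pi\int_0^\infty\re\Tr G(E+\ii y)\,dy$. The same formula with $M$ holds
for the free convolution, whose density is $\im\omega(E)/(\pi N)\asymp d/N$.
Compare the integrals using (L1) and (L2) for $y\le N^\delta/d$, \eqref{CEH} up
to a large power of $N$, and the trivial expansion beyond it. The counting
functions differ by $O_\prec(1)$, which gives (L3).

Statements (L1) and (L2) also hold for minors with at most $N^{4\kappa}$ sites
removed, since these are matrices of the same type. If $h$ is a removed column
and $v$ a unit eigenvector of the minor, then $|h^*v|\prec1$ by independence.

\subsection{Small balls and level repulsion}

In the next lemma the probability is over both $B$ and $H$. The local law
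applies: (R) holds w.o.p., and for each $D$ we have $\|B\|\le N^{C(D)}$ with
probability $1-N^{-D}$.

\begin{lemma}\label{l:lclt}
Let $h$ be independent of $A$, with independent entries, each distributed as
$H_{12}$ or as $\overline{H_{12}}$. W.o.p., for every $E\in I$ and every unit
eigenvector $v$ of $A$ with eigenvalue in $\cW_2$,
\[
 \p_h(|h^*v|\le\epsilon)=(1+o(1))\,\p(|\xi_1|\le\epsilon)\qquad
 \text{uniformly for }N^{-3/2}\le\epsilon\le1 .
\]
\end{lemma}

\begin{proof}
By a union bound it suffices to treat one fixed $E$ and the window $\cW_3$. For
$\theta\in\mathbb F$, put
$\Delta_j(\theta)=(1-|\E e^{\ii\re(\bar h_j\theta)}|^2)^{1/2}$. This equals
$2^{-1/2}\|1-e^{\ii\re((\bar h_j-\bar h_j')\theta)}\|_2$ for an independent copy
$h_j'$. Hence $\Delta_j$ is even, subadditive and Lipschitz. Also
$\Delta_j(\theta)\ge c|\theta|$ for $|\theta|\le c$. We claim that w.o.p.
\begin{equation}\label{arith}
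 \sum_j\Delta_j(tv(j))^2\ge c\min(|t|^2,N^\kappa)\qquad(t\in\mathbb F,\ |t|\le N^2).
\end{equation}

Assume \eqref{arith}. By Lindeberg's theorem and dominated convergence, the
characteristic function of $h^*v$ converges to that of $\xi_1$ in
$L^1(\{|t|\le N^2\})$. Add $N^{-2}$ times an independent variable with a Schwartz
density whose Fourier transform is supported in the unit ball. The density of the
sum converges uniformly to the Gaussian density. The added term is at most
$N^{-7/4}$ w.o.p., and the lemma follows.

For $|t|\le N^{-\kappa}d$, \eqref{arith} follows from (L1). Put $L=N^{8\kappa}d$.
It now suffices to bound the sum below by $cd^2$ for $L\le|t|\le N^2$. Indeed,
$\Delta_j(\theta)\ge\Delta_j(n\theta)/n$ with $n\le2N^{9\kappa}$ covers the
intermediate range.

W.o.p., at least $d^2$ of the $b_j$ lie in $[E+L,E+2L]$. Condition on which sites
these are, and divide them into groups of size $n=\lceil N^{3\kappa}\rceil$. We
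show that each group $S$ contributes at least $cn$. The variables
$b_S=(b_j)_{j\in S}$ remain independent, with densities at most $C/L$.

\emph{Reduction to a net.} Let $V$ be the spectral subspace of $A^{(S)}$ for
$\cW_4$, and let $G'(\lambda)$ be the resolvent of $A^{(S)}$ on $V^\perp$. Let
$H_S$ be the block of $H$ with rows outside $S$ and columns in $S$. Let $z\in V$
be the projection of $v_{S^c}$. The eigenvector equation gives
\begin{equation}\label{cavity}
 \begin{gathered}
 v_{S^c}=z-G'(\lambda)H_Sv_S,\qquad v_S=-T^{-1}H_S^*z,\\
 T=B_S-\lambda+H_{SS}-H_S^*G'(\lambda)H_S .
 \end{gathered}
\end{equation}
By (L1) and (L2), the following hold on an event of overwhelming probability that
does not involve $b_S$. First, $\dim V\le CN^\kappa$ and
$\|H_S^*z\|_\infty\le N^\kappa\|z\|$ on $V$. Second, the entries of
$T-B_S+\lambda$ and the norms of the columns of $G'H_S$ are at most $N^\kappa d$.
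Consequently, in the operator norm on $\ell^\infty$,
\begin{equation}\label{Tinv}
 T^{-1}=(B_S-\lambda)^{-1}+O(N^{-4\kappa}/L),
\end{equation}
and $\|z\|=1-o(1)$.

The triples $(\lambda,z,t)$ with $1/2\le\|z\|\le1$ have an $N^{-10}$-net of size
at most $\exp(N^{2\kappa})$, determined by the minor. Fix a triple in this net and
\emph{define} $v_S$ by \eqref{cavity}. Since $n\gg N^{2\kappa}$, it suffices to
prove the required bound with failure probability $e^{-cn}$.

\emph{Using the diagonal disorder.} Given the minor, the coordinates of $H_S^*z$
are independent, with variance $\|z\|^2$ and bounded fourth moments. By the
Paley--Zygmund and Hoeffding inequalities, the set
$S_0=\{j:c\le|(H_S^*z)_j|\le C\}$ has at least $cn$ elements, except with
probability $e^{-cn}$. By \eqref{Tinv}, $|v(j)|\asymp1/L$ on $S_0$ for every value
of $b_S$.

Fix $S'\subset S_0$ and all $b_j$ with $j\notin S'$. Divide the range of $b_{S'}$
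into cubes of side $\varsigma\asymp c'L^2/|t|$, with $c'$ small. For two points
$b,b'$ of one cube,
\[
 v_S(b)-v_S(b')=-T(b)^{-1}\operatorname{diag}(b-b')\,v_S(b').
\]
Thus \eqref{Tinv} gives
\[
 \max_{j\in S'}|tv(j)(b)-tv(j)(b')|\asymp|t|L^{-2}\|b-b'\|_\infty\le Cc'.
\]
Suppose that $\Delta_j(tv(j))\le\delta$ for all $j\in S'$ at both points.
Subadditivity and the lower bound on $\Delta_j$ near zero force
$\|b-b'\|_\infty\le C\delta\varsigma$. This event therefore occupies at most a
fraction $(C\delta)^{|S'|}$ of each cube, and its probability is at most
$(C'\delta)^{|S'|}$.

Take a union bound over all $S'$ of size $\lceil|S_0|/2\rceil$, with $\delta$ a
small constant. Except with probability $e^{-n}$, at least half of the indices in
$S_0$ have $\Delta_j(tv(j))>\delta$. This proves \eqref{arith}.
\end{proof}

We apply the lemma to all minors with boundedly many sites removed, with $h$
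distributed as a removed column. By Markov's inequality and a diagonal argument,
we can shrink $\Omega_N$ so that these conclusions hold w.o.p.\ conditionally on
each $B\in\Omega_N$. From now on $B\in\Omega_N$ is fixed.

The next proof follows the approach of \cite{NTV}.

\begin{lemma}\label{l:gap}
For $\delta\ge N^{-3/2}$, the probability that two eigenvalues in $\cW_2$ are
within distance $\delta/d$ is at most $N^{7\kappa}\delta^\beta$. The same holds
for minors with boundedly many sites removed.
\end{lemma}

\begin{proof}
Let $u$ be an eigenvector for one of the two eigenvalues. For each $j$, the minor
$A^{(j)}$ has an eigenvalue between them. If $v$ is its eigenvector and $h_j$ the
removed column, the eigenvector equation gives $|h_j^*v||u(j)|\le\delta/d$.

Sites with $|u(j)|^2<m_j/2$ carry at most half of the mass of $u$. Sites with
$w_j<N^{-2\kappa}/d$ carry mass $o(1)$, by (L1) and Lemma~\ref{l:profile}(a).
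Since $|u(j)|^2\le N^\kappa m_j$, we obtain w.o.p.
\[
 \tfrac14\le N^\kappa\sum_jm_j\,\mathbf 1\bigl\{\min\nolimits_v|h_j^*v|\le2N^{2\kappa}\delta\bigr\}.
\]
The minimum is over the $O(N^\kappa)$ eigenvectors of $A^{(j)}$ in $\cW_2$. Take
expectations and use Lemma~\ref{l:lclt} and $\sum m_j=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:univ}}

Take $E=E_k$ and $c=\kappa/2$. Write $\lesssim$ for inequalities up to a factor
$N^{C\kappa}$.

\emph{Step 1: a smooth observable.} As in \cite{TV}, put
\[
 Q_a=\sum_{l\ne k+a-1}(\lambda_l-\lambda_{k+a-1})^{-2},\qquad
 F(A)=\Phi(X)\prod_{a\le\ell}\chi(g^2Q_a).
\]
Here $0\le\chi\le1$ is smooth, equals one on $[0,1]$, and vanishes on
$[2,\infty)$. The function $F$ is $C^3$. On its support, each selected eigenvalue
is at distance at least $g/2$ from all other eigenvalues. By Lemma~\ref{l:gap},
(L2) and (L3), the cutoff equals one except with probability $2N^{-2\kappa}$.

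Let $\tilde H$ be an independent Gaussian matrix. For $t\le1/2$, put
$A_t=B+\sqrt{1-t}\,H+\sqrt t\,\tilde H$. The local law holds uniformly in $t$.

We shall also replace one entry of the perturbation by a number of modulus at
most $N^\kappa$. Since $\max|G_{ij}|\le C/d$ at $z_0=E+\ii N^\kappa/d$, a
resolvent expansion preserves the following consequences of \eqref{LL}:
\[
 |G_{ij}(z_0)|\le C(\delta_{ij}w_i+dw_iw_j),\qquad \im G_{ii}(z_0)\le Cdm_i .
\]
Interlacing preserves (L3). The spectral theorem and Cauchy--Schwarz then give
\begin{equation}\label{Gbound}
 |G_{ij}(z)|\lesssim\delta_{ij}w_i+dw_iw_j
\end{equation}
whenever $|z-E|\le3N^\kappa/d$ and $z$ is at distance at least $g/8$ from the
spectrum.

\emph{Step 2: derivatives.} Let $j\ne l$, and let $\partial$ denote a derivative
in the real or imaginary part of the $(j,l)$ entry. Put
\[
 \delta_1=dw_jw_l,\qquad\delta_2=\delta_1(w_j+w_l),\qquad\delta_3=dm_jm_l .
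\]
Expand $\partial^sG_{ii}$ into products of $s+1$ resolvent entries. Using
\eqref{Gbound} and $dw_i\le C$, we get for $s\le3$
\begin{gather*}
 |\partial^sG_{ii}|\lesssim dm_i\delta_s\quad(i\ne j,l),\qquad
 |\partial^s\Tr G|\lesssim d\delta_s,\\
 |\partial G_{jj}|+|\partial^2G_{jj}|\lesssim dm_jw_l,\qquad
 |\partial^3G_{jj}|\lesssim dm_jm_l .
\end{gather*}
The largest third-order terms are $G_{ij}G_{ll}G_{jj}G_{li}$ and
$G_{jj}G_{ll}G_{jj}G_{lj}$.

Suppose the selected eigenvalue $\lambda$ is at distance at least $g/4$ from the
others. Integrate over the fixed circle of radius $g/8$ about its current value
$\lambda^0$:
\begin{gather*}
 m_iX_{ai}=-\oint G_{ii}\frac{dz}{2\pi\ii},\qquad
 \lambda-\lambda^0=-\oint(z-\lambda^0)\Tr G\frac{dz}{2\pi\ii},\\
 Q_a=\oint\frac{\Tr G}{(z-\lambda)^2}\frac{dz}{2\pi\ii}.
\end{gather*}
Note that $|\Tr G|\lesssim d$, $\delta_1^2\lesssim\delta_2$ and
$\delta_1\delta_2\lesssim\delta_3$. We obtain
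\begin{gather*}
 |\partial^sX_{ai}|+|\partial^s(g^2Q_a)|\lesssim\delta_s\quad(i\ne j,l),\\
 |\partial X_{aj}|+|\partial^2X_{aj}|\lesssim w_l,\qquad
 |\partial^3X_{aj}|\lesssim m_l ,
\end{gather*}
and the same bounds with $j$ and $l$ exchanged. For a diagonal entry $(j,j)$ and
$s\le3$, the corresponding bounds are $dm_j$ for $g^2Q_a$ and for $X_{ai}$ with
$i\ne j$, and $1/d$ for $X_{aj}$.

During the replacement of one entry, eigenvalues near $E$ move by
$\lesssim d^{-2}\ll g$. Hence, if the cutoff is nonzero for some value of that
entry, these bounds hold for all its values. In that case $X$ stays within
$N^{-c}$ of $X(A_t)$ in sup norm.

Consider the local suprema in the definition of $\|\Phi\|_c$, at $X(A_t)$. Let
$\pi_j$ be their sum over tuples involving site $j$, and $\pi_{jl}$ their sum over
tuples involving both sites. Then $\sum_j\pi_j+\sum_{j,l}\pi_{jl}\lesssim1$. Since
$\delta_1,\delta_2\lesssim\min(w_j,w_l)$, the chain rule gives
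\[
 \sup|\partial_{jl}^3F|\lesssim dm_jm_l+\pi_jm_l+\pi_lm_j+\pi_{jl},\qquad
 \sup|\partial_{jj}^2F|\lesssim dm_j+\pi_j ,
\]
where the suprema are over the replaced entry. The sum of these bounds over all
entries is $\lesssim d$. They hold w.o.p. On the exceptional event, the contour
formulas give deterministic polynomial bounds.

\emph{Step 3: comparison.} We have
\[
 \frac d{dt}\E F(A_t)=\frac12\sum_{j\le l}\E\Bigl[\Bigl(\frac{\tilde H_{jl}}{\sqrt t}
 -\frac{H_{jl}}{\sqrt{1-t}}\Bigr)\cdot\partial_{jl}F\Bigr].
\]
Integrate by parts in $\tilde H_{jl}$ and apply Taylor's formula in $H_{jl}$. Off
the diagonal the second derivatives cancel, because the covariances agree. What
remains is bounded by Step 2. Thus
$|\E F(A_s)-\E F(A)|\le N^{C_3\kappa}sd$ for an absolute constant $C_3$.

Choose $s=N^{-(C_3+1)\kappa}/d$. The case $\Phi=1$ allows us to remove the cutoff
for $A_s$ as well. Therefore
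\begin{equation}\label{compare}
 |\E\Phi(X(A_s))-\E\Phi(X(A))|\le CN^{-\kappa}.
\end{equation}

\emph{Step 4: the Gaussian component.} Write $A_s=A^0+\sqrt s\,\tilde H$, where
$A^0=B+\sqrt{1-s}\,H$. By Lemma~\ref{l:profile}, the factor $1-s$ in the
self-consistent equation moves $\omega$ by $O(sd\log N)=o(1)$. Hence \eqref{LL}
and (L1) hold for $A^0$.

By (L1), w.o.p.\ the eigenvalues of $A^0$ satisfy (R) near $E$, with $\tau$
replaced by $\sqrt s\,\tau$ and $r$ by $r/5$. Condition on such an $A^0$. Apply
Proposition~\ref{p:several} to $A_s/\sqrt s$, with $(e_i)$ the original
coordinate basis. The parameter $d$ becomes $d_s=\sqrt s\,d\ge d^{1/3}$, and (L3)
supplies the condition on the eigenvalues.

The reference covariance has trace one and equals
\[
 \Sigma=s|A^0-\omega_s|^{-2}=\frac{\im(A^0-\omega_s)^{-1}}{\im\Tr(A^0-\omega_s)^{-1}},
\]
where $\im\omega_s\asymp sd$ and $|\omega_s-E|\le Csd\log N\le1$. By \eqref{LL},
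\[
 \Sigma_{ij}=\delta_{ij}m_i+O_\prec(w_iw_j/d_s).
\]

Now treat $a=\ell,\ell-1,\dots,1$ in turn, conditionally on $\cF_{a-1}$. First
replace $X_{ai}$ by $|g_a(i)|^2/m_i$. The sup-norm error is at most
$N^{2\delta}/d_s$. Next replace $(g_a(i)/w_i)_i$ by an independent standard
Gaussian vector. Gaussian interpolation bounds this error by the largest entry of
the covariance difference times $C\|\Phi\|_c\log N$. The total error, including
the failure of the coupling, is
\[
 O\bigl(N^{c+3\delta}/d_s+(d_s^{-1/5}+\tau)\log N\bigr)=O(N^{-\kappa}).
\]
Together with \eqref{compare}, this proves the theorem. \qed

\subsection{Small components}

Here $E=E_k$ and $u=u_k$.

\begin{lemma}\label{l:near}
For every $i$ and $0<y\le N^{-5\kappa}/d$,
\[
 \p(|u(i)|\le y)\le N^{C_4\kappa}\bigl((y/w_i)^\beta+N^{-3/2}\bigr),
\]
where $C_4$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $(\mu_l,v_l)$ be the eigenpairs of $A^{(i)}$ and $h$ the removed column. Put
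$a_l=v_l^*h$, and let $z_l$ be the coefficient of $u$ along $v_l$. Then
\[
 (\mu_l-\lambda_k)z_l=-a_lu(i),\qquad
 (b_i+H_{ii}-\lambda_k)u(i)+\sum_l\bar a_lz_l=0 .
\]
Suppose $|u(i)|\le y$. By (L2), the indices with $|\mu_l-\lambda_k|\ge1/d$
contribute $o(1)$ to $\sum|z_l|^2$. By (L1), one of the remaining indices has
$|z_l|\ge N^{-\kappa}$. For this index, $|\mu_l-\lambda_k|\le N^{2\kappa}y$.

Let $\Delta$ be the minimum of $1/d$ and the smallest gap of $A^{(i)}$ in $\cW_2$.
We claim that w.o.p.
\[
 |a_l|\le N^{4\kappa}y\,(1/w_i+1/\Delta).
\]
If $\Delta\le2N^{2\kappa}y$, this follows from $|a_l|\prec1$. Otherwise all other
$\mu_{l'}$ are at distance at least $\Delta/2$ from $\lambda_k$. The second
eigenvector equation and (L2) then give $|a_lz_l|\prec y(1/w_i+1/\Delta)$, which
proves the claim.

Condition on the minor and apply Lemma~\ref{l:lclt} to its $O(N^\kappa)$
eigenvectors in $\cW_2$. A dyadic decomposition and Lemma~\ref{l:gap} give
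\[
 \E\min(1,y/\Delta)^\beta\le N^{8\kappa}\bigl((dy)^\beta+N^{-3/2}\bigr).
\]
Since $d\le C/w_i$, the lemma follows.
\end{proof}

Call a site $i$ \emph{far} if $|b_i-E|\ge N^{-(C_4+1)\kappa}R$. Let $\mathcal G$
be the event that $\lambda_k$ is at distance at least $g$ from all other
eigenvalues. By Lemma~\ref{l:gap}, $\p(\mathcal G)\to1$.

\begin{lemma}\label{l:far}
Let $S$ be a set of far sites of fixed size. Let the numbers $y_i$, $i\in S$, have
bounded ratios and satisfy $N^{-5/4}\le y_i|b_i-E|\le1/2$. Then, uniformly,
\[
 \p\bigl(\mathcal G,\ |u(i)|\le y_i\text{ for all }i\in S\bigr)
 =(1+o(1))\prod_{i\in S}\p\bigl(|\xi_1|\le y_i|b_i-E|\bigr).
\]
\end{lemma}

\begin{proof}
Let $(\mu_l,v_l)$ be the eigenpairs of $A^{(S)}$, and put
$k'=k-\#\{i\in S:b_i<E\}$. Let $x\in\cW_2$ be at distance at least $N^{-3\kappa}g$
from all $\mu_l$. By (L2), w.o.p.\ the Schur complement of $A^{(S)}-x$ in $A-x$
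equals $B_S-E+O(N^{C\kappa}d)$. The sites are far and $d/R=\tau^2/r$, so this
matrix has the same inertia as $B_S-E$. Hence the two eigenvalue counting
functions differ by exactly $k-k'$ at $x$.

By (L1), the excluded values of $x$ form intervals of length at most
$N^{-2\kappa}g$. Therefore $|\lambda_{k+j}-\mu_{k'+j}|\le N^{-\kappa}g$ for
$|j|\le1$. Up to events of negligible probability, $\mathcal G$ thus holds when
$\mu_{k'}$ is $2g$-isolated, and it implies that $\mu_{k'}$ is $g/2$-isolated.
Both isolation events depend only on the minor. By Lemma~\ref{l:gap}, both have
probability $1-o(1)$.

On either event, use \eqref{cavity} with $V$ spanned by $v_{k'}$. By (L2),
$\|z\|=1-o(1)$ and $T^{-1}=(\mathrm{Id}+o(1))(B_S-E)^{-1}$. So, up to a phase and a
relative error $o(1)$ in sup norm, $u_S$ equals
$(h_i^*v_{k'}/(b_i-E))_{i\in S}$. Here the $h_i$ are the columns of $H_S$. They
are independent of each other and of the minor. Lemma~\ref{l:lclt} now gives
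matching upper and lower bounds.
\end{proof}

\section{Proofs of Theorems \ref{t:ipr}--\ref{t:min}}\label{s:limits}

We return to the original units and put $X_i=p_i/m_i$. On $\Omega_N$, the equation
$\sum m_i=1$ gives $\eta\sim\pi\rho(E)\tau^2$, and $\omega-E\to0$. Thus the points
$(b_i-\re\omega)/\eta$ have asymptotic density $K/\pi$. At most $CKt$ of them lie
in $[-t,t]$, for every $t\ge K^{-1/2}$.

We call $X_i=|\xi_i|^2$ the \emph{independent model}. In setting (G), the relative
error in \eqref{mult} is a negative power of $N$ and affects none of the limits.
It therefore suffices to treat the independent model and setting (W).

\begin{proof}[Proof of Theorem \ref{t:ipr}]
The weights $\varpi_i=m_i^q/\sum_jm_j^q$ are at most $C/K$. In the independent
model, Chebyshev's inequality gives $\sum\varpi_iX_i^q\to\E|\xi_1|^{2q}$, which is
the stated constant.

In setting (W), apply Theorem~\ref{t:univ} to smooth bounded functions of
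$\sum\varpi_ih(X_i)$. Here $h$ is a smooth truncation of $(x+\delta)^q$ at
$x=N^{c'}$, with $c'$ small. By (L1) the truncation has no effect w.o.p. Letting
$\delta\downarrow0$ proves the first claim.

For $2-\gamma<\alpha\le\gamma$, there are $\asymp N^{f(\alpha)}$ sites with
$m_i\asymp N^{-\alpha}$. The same law of large numbers shows that a positive
fraction of them have $X_i\in[1/2,2]$. Conversely, $\max_iX_i\prec1$, and
$O(N^{f(\alpha)})$ sites have $m_i\ge N^{-\alpha}$. Together with the trivial upper
bound $N$, this settles the case $\alpha_1<\gamma$.

For $\alpha_1\ge\gamma$, it suffices to prove
\[
 \#\{i:p_i\le N^{-\alpha}\}=N^{f(\alpha)+o_\p(1)}\qquad(\gamma<\alpha<\gamma+2/\beta)
\]
and take differences. In the independent model this follows from the first two
moments and $\p(|\xi_1|\le\epsilon)\asymp\epsilon^\beta$. In setting (W), the upper
bound follows by summing Lemma~\ref{l:near} over $i$, since $\kappa$ may be
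arbitrarily small. For the lower bound, restrict to the sites with
$r/2\le|b_i-E|\le r$. Lemma~\ref{l:far} with $|S|=1,2$ shows that on $\mathcal G$
their count has mean $\asymp N^{f(\alpha)}$ and variance $o(N^{2f(\alpha)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
In the independent model, $(1+v_i^2/\alpha_N)Y_i$ has the Gamma distribution of
shape $\beta/2$ and rate one. For bounded $v_i$ and $x$,
\[
 \p(Y_i>\alpha_N+x)=(1+o(1))\frac{\alpha_N^{\beta/2-1}e^{-\alpha_N}}{\Gamma(\beta/2)}\,e^{-v_i^2-x}.
\]
The $v_i$ have asymptotic density $K/(\pi\sqrt{\alpha_N})$. For all $i$ and
$1\le y\le K$,
\begin{equation}\label{tail}
 \p(Y_i>y)\le Cy^{\beta/2-1}e^{-y}e^{-yv_i^2/(2\alpha_N)},\qquad
 \sum_i\p(Y_i>y)\le CKy^{(\beta-3)/2}e^{-y}.
\end{equation}
By the definition of $\alpha_N$, the intensity converges to the stated one, and
\eqref{tail} prevents escape to infinity. Independence gives the Poisson limit.

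Let $q/\alpha_N\to\theta>1$, and put $\psi_i=((Y_i+1)/\alpha_N)^q$. If
$Y_i=\alpha_N-t$, then $\psi_i\le e^{-q(t-1)/\alpha_N}$. Sum \eqref{tail} over unit
intervals. The sites with $Y_i\le1$ contribute at most $N(2/\alpha_N)^q\to0$.
Thus, for some $c>0$ and every $t_0\ge1$,
\begin{equation}\label{psitail}
 \limsup_N\E\sum_i\psi_i\mathbf 1\{Y_i\le\alpha_N-t_0\}\le Ce^{-ct_0}.
\end{equation}
In particular, $\sum_i\psi_i$ is tight.

We transfer these facts to setting (W). Suppose that $f_i(X_i)$ and its first
three derivatives are bounded by $(\log N)^C\psi_i$. Let $\varphi_0$ be smooth
with bounded derivatives and $|\varphi_0|\le1$. With $\chi$ as in the proof of
Theorem~\ref{t:univ}, put
\[
 \Phi=\varphi_0\Bigl(\sum_if_i(X_i)\Bigr)\,\chi\Bigl(\sum_i\psi_i/\log N\Bigr).
\]
We have $Km_i\le1$. Hence the first three derivatives of $\psi_i$ are at most
$(\log N)^C\psi_i$, and $\psi_i$ changes by a bounded factor when $X_i$ changes by
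$N^{-c}$. It follows that $\|\Phi\|_c\le(\log N)^{C'}$.

Theorem~\ref{t:univ} with $\varphi_0=1$ shows that the cutoff tends to one in
probability. So $\sum_if_i(X_i)$ has the same limit law as in the independent
model. This applies to $f_i=\varphi(v_i,Y_i-\alpha_N)$, where $\varphi(v,x)$
vanishes for $x$ below some level and has bounded derivatives. We obtain the
Poisson limit. Summing also over $a\le\ell$ gives the joint statement. Taking
$f_i$ to be $\psi_i$ times a smooth cutoff transfers \eqref{psitail} as a bound in
probability.

Finally, let $x_j$ be the second coordinates of the limiting Poisson points. If
$q/\alpha_N\to\theta>0$ and $Y_i-\alpha_N$ is bounded, then
$(Y_i/\alpha_N)^q=e^{\theta(Y_i-\alpha_N)}(1+o(1))$. For $\theta\le1$, the sum
$\sum_je^{\theta x_j}$ diverges almost surely, so $p_{\max}^q/I_q\to0$. For
$\theta>1$, \eqref{psitail} controls the lower points. The weights then converge
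to $e^{\theta x_j}/\sum_le^{\theta x_l}$. The points $e^{\theta x_j}$ form a
Poisson process with intensity proportional to $t^{-1-1/\theta}dt$, so this law is
$\mathrm{PD}(1/\theta,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
As $t\downarrow0$,
$\p(|\xi_1|^2\le t)\sim(\beta t/2)^{\beta/2}/\Gamma(1+\beta/2)$. In the
independent model, uniformly in $i$,
\[
 \p(Z_i\le x)=(1+o(1))\frac{x\,|b_i-\omega|^\beta}{N\mu_\beta(E)}=o(1).
\]
On $\Omega_N$, the sum over $b_i\in\cJ$ is $x\nu_E(\cJ)+o(1)$ for every interval
$\cJ$, including $\cJ=\mathbb R$. This gives the Poisson limit and the law of the
minimum.

In setting (W), the event $Z_i\le x$ means $|u(i)|\le y$ with
$y\asymp\sigma N^{-1/\beta}$. Lemma~\ref{l:near} shows that the expected number of
such sites that are not far is
$O(N^{-\kappa}+N^{-1/2+C_4\kappa})=o(1)$. For the far sites, Lemma~\ref{l:far}
applies, because $\max|b_i|=o(N^{1/\beta})$. It gives, for each fixed $s$,
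\[
 \sum_{\substack{i_1,\dots,i_s\\ \text{distinct and far}}}
 \p\bigl(\mathcal G,\ Z_{i_a}\le x_a,\ b_{i_a}\in\cJ_a\text{ for all }a\bigr)
 =\prod_{a\le s}x_a\nu_E(\cJ_a)+o(1).
\]
These are the factorial moments of the stated Poisson process. Since
$\p(\mathcal G)\to1$, the method of moments proves both claims.
\end{proof}

\section{Discussion and outlook}

Throughout the phase $1<\gamma<2$, the occupation statistics considered here
depend on the perturbation only through its variance and symmetry class. For
Gaussian perturbations they all follow from the single estimate \eqref{mult}.
That estimate also holds close to both ends of the phase: it requires only (R),
$N\tau^2\gg(\log N)^{10}$ and $\tau\log N\to0$.

Several questions remain. We do not treat spectral edges or the critical point
$\gamma=2$, and we do not claim that the failure probability $\eps_N$ is optimal.
For Wigner perturbations we prove Theorem~\ref{t:univ} and the small-ball
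estimates, but no coupling as strong as \eqref{mult}. The joint law of the minima
of several eigenvectors is also left open.

\appendix
\section{Appendix}

The curve $x\mapsto x+\ii\eta_x$ below is the one in Biane's description of free
convolution with a semicircle law \cite{Bia}.

\begin{lemma}\label{l:profile}
Assume {\rm(R)}, and let $\eps_N$ be small.
\begin{itemize}
\item[(a)] For $x\in I^{(3)}$, the equation $\sum_i|b_i-x-\ii\eta|^{-2}=1$ has a
unique positive solution $\eta_x\asymp d$. For $y\ge1$,
$\sum_{|b_i-x|>y}|b_i-x|^{-2}\le Cd/y+C\tau^2$.
\item[(b)] For $E\in I^{(2)}$, the equation $\Psi(\omega)=E$ has a unique solution
in the upper half-plane. It satisfies $\eta\asymp d$, $\sum m_i=1$,
$\sum m_i^2\asymp d^{-2}$ and $|\omega-E|\le\sum w_i\le Cd\log N$.
\item[(c)] There is $c>0$ such that, for $E\in I^{(2)}$, the conditions
$\im\omega'>0$ and $\im\Psi(\omega')\ge-c\im\omega'$ imply
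$|\omega'-\omega(E)|\le C|\Psi(\omega')-E|$.
\end{itemize}
\end{lemma}

\begin{proof}
Sites farther than $R$ from $x$ contribute at most $N/R^2=\tau^2/r^2$ to
$\sum|b_i-x|^{-2}$, and at most $N/R=d/r$ to $\sum|b_i-x|^{-1}$. Sum over the
other sites dyadically, using (R). This proves the tail bound. It also shows that
for $\eta\asymp d$ the sum in (a) lies between $cd/\eta$ and $Cd/\eta+C\tau^2$,
with $c,C$ independent of the ratio $\eta/d$. Monotonicity in $\eta$ gives (a).

On the curve $x+\ii\eta_x$, the function $\Psi$ is real and continuous. By
Cauchy--Schwarz, its value is within $\sqrt N<R$ of $x$. The intermediate value
theorem gives a solution of $\Psi(\omega)=E$, and dyadic summation gives the
bounds in (b). Uniqueness follows from (c).

For (c), put $g_i=(b_i-\omega)^{-1}$ and $g_i'=(b_i-\omega')^{-1}$. The identity
$\im\Psi(\omega')=\im\omega'(1-\sum|g_i'|^2)$ gives $\sum|g_i'|^2\le1+c$. Moreover,
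\[
 \Psi(\omega')-E=(\omega'-\omega)\Bigl(1-\sum_ig_ig_i'\Bigr).
\]
Since $\im g_i$ and $\im g_i'$ are positive,
\begin{align*}
 \re\Bigl(1-\sum_ig_ig_i'\Bigr)
 &=1-\frac12\sum_i(|g_i|^2+|g_i'|^2)+\frac12\sum_i|g_i-\overline{g_i'}|^2\\
 &\ge-\frac c2+\frac{\eta^2}2\sum_im_i^2 .
\end{align*}
For small $c$, the right side is bounded below by a positive constant.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, Matrix
regularizing effects of Gaussian perturbations, \emph{Commun. Contemp. Math.} 19
(2017).
\bibitem{BBS} Z. Bao, T. Bucht, K. Schnelli, Order statistics for edge
eigenvectors of Wigner matrices, arXiv:2606.17425.
\bibitem{Ben} L. Benigni, Eigenvectors distribution and quantum unique ergodicity
for deformed Wigner matrices, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56
(2020).
\bibitem{BL} L. Benigni, P. Lopatto, Quantitative eigenvector universality for
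generalized Wigner matrices, arXiv:2606.06419.
\bibitem{Bia} P. Biane, On the free convolution with a semi-circular distribution,
\emph{Indiana Univ. Math. J.} 46 (1997).
\bibitem{BS} E. Bogomolny, M. Sieber, Eigenfunction distribution for the
Rosenzweig--Porter model, \emph{Phys. Rev. E} 98 (2018).
\bibitem{BY} P. Bourgade, H.-T. Yau, The eigenvector moment flow and local quantum
unique ergodicity, \emph{Comm. Math. Phys.} 350 (2017).
\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for
polynomials over convex bodies in $\mathbb R^n$, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{CCK} V. Chernozhukov, D. Chetverikov, K. Kato, Central limit theorems and
bootstrap in high dimensions, \emph{Ann. Probab.} 45 (2017).
\bibitem{CEH} G. Cipolloni, L. Erd\H os, J. Henheik, On a Rosenzweig--Porter-type
model, arXiv:2607.02446.
\bibitem{FSS} Y. V. Fyodorov, M. Shcherbina, T. Shcherbina, Eigenvector occupation
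statistics and extremes in the Rosenzweig--Porter model, arXiv:2611.12858.
\bibitem{Gro} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97
(1975).
\bibitem{KY} A. Knowles, J. Yin, Eigenvector distribution of Wigner matrices,
\emph{Probab. Theory Related Fields} 155 (2013).
\bibitem{KKCA} V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, M. Amini, A random
matrix model with localization and ergodic transitions, \emph{New J. Phys.} 17
(2015).
\bibitem{MY} J. Marcinek, H.-T. Yau, High dimensional normality of noisy
eigenvectors, \emph{Comm. Math. Phys.} 395 (2022).
\bibitem{NTV} H. Nguyen, T. Tao, V. Vu, Random matrices: tail bounds for gaps
between eigenvalues, \emph{Probab. Theory Related Fields} 167 (2017).
\bibitem{Osm} M. Osman, Precise delocalisation and Gumbel laws for eigenvectors of
Wigner matrices, arXiv:2609.11630.
\bibitem{RP} N. Rosenzweig, C. E. Porter, ``Repulsion of energy levels'' in complex
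atomic spectra, \emph{Phys. Rev.} 120 (1960).
\bibitem{RV} M. Rudelson, R. Vershynin, The Littlewood--Offord problem and
invertibility of random matrices, \emph{Adv. Math.} 218 (2008).
\bibitem{vSW} P. von Soosten, S. Warzel, Non-ergodic delocalization in the
Rosenzweig--Porter model, \emph{Lett. Math. Phys.} 109 (2019).
\bibitem{TV} T. Tao, V. Vu, Random matrices: universality of local eigenvalue
statistics, \emph{Acta Math.} 206 (2011).
\end{thebibliography}

\end{document}
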